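\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{cond}{Condition}[section]
\newtheorem{exam}{Example}
\numberwithin{equation}{section}
\def\proof{\noindent{\it Proof.~}}
\def\qed{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{{\rm Var}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\allowdisplaybreaks
\title{\Large\bf Exact coupling rates for one-dimensional critical CBI processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every critical CBI process with nonzero branching and immigration mechanisms couples at least at the rate $v_t(1)=O(1/t)$, where $v_t$ is the cumulant. When the immigration has finite mean, we determine the total variation distance between two transition laws up to a factor $1+o(1)$, for every critical branching mechanism. This improves a bound of Chen and Ma, which is at best of order $t^{-1/2}$ and requires a jump density. We also find the exact coupling rate for a class of heavy-tailed immigration mechanisms, and the exact rate of convergence to equilibrium whenever a stationary law exists. The proofs rest on a lower bound for the L\'evy measure of the transition law.
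\end{abstract}

\section{Introduction and Main results}

\subsection{Introduction}

Fix $\sigma\ge0$ and a measure $\nu$ on $(0,\infty)$ that integrates $\xi\wedge\xi^2$. They determine the {\it critical branching mechanism}
\[
\Psi(\lambda)=\frac12\sigma^2\lambda^2+\int_0^\infty(e^{-\lambda\xi}-1+\lambda\xi)\,\nu(d\xi),\qquad\lambda\ge0.
\]
We always assume that $\Psi\not\equiv0$. The associated {\it cumulant} $v_t(\lambda)$ solves
\[
\frac{\partial}{\partial t}v_t(\lambda)=-\Psi(v_t(\lambda)),\qquad v_0(\lambda)=\lambda,
\]
and we abbreviate $v(t)=v_t(1)$. An {\it immigration mechanism} is a function
\begin{equation}\label{Phi}
\Phi(\lambda)=b\lambda+\int_0^\infty(1-e^{-\lambda\xi})\,m(d\xi),
\end{equation}
where $b\ge0$ and the measure $m$ on $(0,\infty)$ integrates $1\wedge\xi$. The {\it continuous-state branching process with immigration} (CBI process) with mechanisms $(\Psi,\Phi)$ is the Markov process on $\R_+=[0,\infty)$ whose semigroup is given by
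\begin{equation}\label{semigroup}
\int_{\R_+}e^{-\lambda z}P_t(x,dz)=e^{-xv_t(\lambda)-A_t(\lambda)},\qquad A_t(\lambda)=\int_0^t\Phi(v_s(\lambda))\,ds.
\end{equation}
For $\Phi\equiv0$ it is called a CB process, and its semigroup is denoted by $(Q_t)_{t\ge0}$. See Li \cite{Li11} for background. We study the decay of
\[
D_t(x,y):=\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\Var},
\]
where the norm is normalized so that mutually singular probability measures are at distance $2$.

The process has the {\it coupling property} if copies with any two initial laws can be realized so that they almost surely coincide after a finite time. This is equivalent to $D_t(x,y)\to0$ for all $x,y$; see Thorisson \cite[Chapter 6]{T00}. By \eqref{semigroup},
\begin{equation}\label{branching}
P_t(x,\cdot)=P_t(y,\cdot)*Q_t(x-y,\cdot),\qquad x\ge y.
\end{equation}
One way to couple is therefore to wait for a CB process to hit zero. By Grey \cite{G74}, this happens exactly when
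\begin{equation}\label{Grey}
\int_1^\infty\frac{du}{\Psi(u)}<\infty.
\end{equation}

\begin{thrm}\label{LM}(Li and Ma \cite[Theorem 2.5]{LM15})
If \eqref{Grey} holds, then $\bar v_t:=\lim_{\lambda\to\infty}v_t(\lambda)$ is finite for $t>0$, and $D_t(x,y)\le2(1-e^{-|x-y|\bar v_t})\to0$ as $t\to\infty$.
\end{thrm}

For subcritical processes and their nonlinear extensions, exponential rates were obtained by Friesen et al.\ \cite{FJKR}, Li and Wang \cite{LW20} and Li et al.\ \cite{LLWZ}, among others. Chen and Ma \cite{CM26} recently used a cluster decomposition to treat both subcritical and critical processes without \eqref{Grey}. The present paper concerns the critical part of their main theorem.

\begin{thrm}\label{CM}(Chen and Ma \cite[Theorem 1.4(ii)]{CM26})
Let $\sigma=0$, $m=0$ and $b>0$. Suppose that on some nondegenerate compact interval $B\subset(0,\infty)$ the measure $\nu$ has a bounded density $q$ with $\int_Bq(\xi)^{-1}d\xi<\infty$. Then, for some $C>0$,
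\[
D_t(x,y)\le\frac C{\sqrt t}\Big(1+|x-y|\int_0^tv(s)\,ds\Big),\qquad x,y\in\R_+,\ t>1.
\]
\end{thrm}

The density assumption and the factor $t^{-1/2}$ both go back to the work of Wang \cite{W11} on Ornstein--Uhlenbeck processes, a class in which this rate is sharp. For CBI processes two questions remain.

\smallskip
{\bf Question 1:} {\it Which critical CBI processes have the coupling property?}

\smallskip
{\bf Question 2:} {\it What is the true coupling rate, and how fast is equilibrium approached when a stationary law exists?}

\subsection{Main results}

Except in Corollary \ref{criterion}, we assume that $\Phi\not\equiv0$. We write $f\sim g$ if $f/g\to1$. Our first result requires no further hypothesis.

\begin{thrm}\label{main1}
There are constants $C,c>0$ and a bounded function $\varrho$ with $\lim_{t\to\infty}\varrho(t)=0$, depending only on $(\Psi,\Phi)$, such that for all $x,y\in\R_+$ and $t>0$,
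\begin{equation}\label{upper}
D_t(x,y)\le(2+\varrho(t))\big(1-e^{-|x-y|v(t)}\big)+Ce^{-ct}.
\end{equation}
In particular, for some $C_1>0$,
\begin{equation}\label{upper2}
D_t(x,y)\le C_1(1+|x-y|)\,v(t)\le\frac{C_1(1+|x-y|)}{1+\Psi(1)t}.
\end{equation}
\end{thrm}

\begin{cor}\label{criterion}
A critical CBI process has the coupling property if and only if $\Phi\not\equiv0$ or \eqref{Grey} holds.
\end{cor}

\proof Sufficiency follows from Theorems \ref{LM} and \ref{main1}. Suppose that $\Phi\equiv0$ and \eqref{Grey} fails. For each $t$ there is $\lambda$ with $\int_1^\lambda du/\Psi(u)=t$, that is, $v_t(\lambda)=1$. Testing against $z\mapsto e^{-\lambda z}$ gives $D_t(x,y)\ge|e^{-x}-e^{-y}|$.\qed

We turn to Question 2. The process has a stationary law $\pi$ if and only if
\begin{equation}\label{Pinsky}
\int_0^1\frac{\Phi(u)}{\Psi(u)}\,du<\infty.
\end{equation}
In that case $\pi$ has Laplace transform $\exp\{-\int_0^\lambda\Phi(u)\Psi(u)^{-1}du\}$, and $P_t(x,\cdot)\to\pi$ weakly for every $x$; see Pinsky \cite{P72}, \cite[Theorem 3.20]{Li11} and \cite[Section 2]{KM12}. For all these processes, \eqref{upper} is asymptotically an equality.

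\begin{thrm}\label{main2}
Assume \eqref{Pinsky}. Then for all $x\ne y$, as $t\to\infty$,
\[
D_t(x,y)\sim2|x-y|\,v(t),\qquad\|P_t(x,\cdot)-\pi\|_{\Var}\sim2\int_t^\infty\Phi(v(s))\,ds.
\]
\end{thrm}

Without \eqref{Pinsky}, the immigration can change the constant and even the order of $D_t(x,y)$. We describe this under the following condition, which is automatic when the immigration has finite mean.

\begin{cond}\label{RV}
The function $\Phi$ is regularly varying at $0$ with index $\alpha\in(0,1]$, and the limit
\[
a:=\lim_{\lambda\downarrow0}\frac{\lambda\Phi(\lambda)}{\Psi(\lambda)}
\]
exists in $[0,\infty]$.
\end{cond}

Let $S$ be a positive random variable with Laplace transform $e^{-\lambda^\alpha}$, and let $p_\alpha$ be its density when $\alpha<1$. For $r>0$, let $p_{\alpha,r}$ be the density of $G^{1/\alpha}S$, where $G$ is an independent Gamma variable with shape $r/\alpha$ and scale $1$. Thus
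\[
\int_0^\infty e^{-\lambda z}p_{\alpha,r}(z)\,dz=(1+\lambda^\alpha)^{-r/\alpha}.
\]
Set $K(\alpha,0)=2$ and $K(\alpha,a)=2\|p_{\alpha,a+1}\|_\infty$ for $0<a<\infty$.

\begin{thrm}\label{main3}
Assume Condition \ref{RV}, and let $x\ne y$. The following hold as $t\to\infty$.
\begin{enumerate}
\item[(i)] If $a<\infty$, then
\[
D_t(x,y)\sim K(\alpha,a)\,|x-y|\,v(t).
\]
\item[(ii)] If $a=\infty$ and $\alpha<1$, then, with $\Phi^{-1}$ the inverse function of $\Phi$,
\[
D_t(x,y)\sim2\|p_\alpha\|_\infty\,|x-y|\,\Phi^{-1}(1/t).
\]
\end{enumerate}
\end{thrm}

The next corollary covers every process in Theorem \ref{CM} and places no restriction on $\sigma$ or $\nu$.

\begin{cor}\label{finite mean}
Suppose that $M:=b+\int_0^\infty\xi\,m(d\xi)<\infty$. Put $V:=\sigma^2+\int_0^\infty\xi^2\nu(d\xi)\in(0,\infty]$ and $a=2M/V$. Then for all $x\ne y$, as $t\to\infty$,
\[
D_t(x,y)\sim
\begin{cases}
\dfrac{4a^ae^{-a}}{\Gamma(a+1)}\,\dfrac{|x-y|}{Vt},&V<\infty,\\[3mm]
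2|x-y|\,v(t),&V=\infty.
\end{cases}
\]
\end{cor}

\proof By monotone convergence, $\Phi(\lambda)/\lambda\to M$ and $\Psi(\lambda)/\lambda^2\to V/2$ as $\lambda\downarrow0$. So Condition \ref{RV} holds with $\alpha=1$ and $a=2M/V$, and Theorem \ref{main3}(i) applies. If $V<\infty$, the identity $t=\int_{v(t)}^1du/\Psi(u)$ gives $v(t)\sim2/(Vt)$, and $p_{1,a+1}(z)=z^ae^{-z}/\Gamma(a+1)$ is largest at $z=a$.\qed

\begin{exam}
Let $\Phi(\lambda)=b\lambda$, and let $\Psi(\lambda)=\lambda\log(1+\lambda)$ or $\Psi(\lambda)=2(e^{-\lambda}-1+\lambda)$. In both cases \eqref{Grey} fails and $V=2$, so
\[
D_t(x,y)\sim\frac{2b^be^{-b}}{\Gamma(b+1)}\,\frac{|x-y|}t.
\]
For the first mechanism, \cite[Example 2]{CM26} gives the bound $O(t^{-1/2}\log t)$. For the second, $\nu=2\delta_1$, and neither Theorem \ref{LM} nor Theorem \ref{CM} applies.
\end{exam}

\begin{exam}
Suppose that $\Psi(\lambda)\sim\lambda^{1+\gamma}$ and $\Phi(\lambda)\sim k\lambda^\alpha$ as $\lambda\downarrow0$, where $\alpha,\gamma\in(0,1]$ and $k>0$. Then $v(t)\sim(\gamma t)^{-1/\gamma}$. For all these parameters, Theorem \ref{main3} shows that $t^{1/(\alpha\wedge\gamma)}D_t(x,y)$ converges to a positive multiple of $|x-y|$. If $\alpha>\gamma$, Theorem \ref{main2} also gives
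\[
\|P_t(x,\cdot)-\pi\|_{\Var}\sim\frac{2k}{\alpha-\gamma}(\gamma t)^{1-\alpha/\gamma}.
\]
\end{exam}

One may hope that, as in Theorem \ref{main3}, the asymptotic behaviour of $\Psi$ and $\Phi$ at zero always determines the coupling rate. This is false, and it fails already in the omitted case $\alpha=1$, $a=\infty$.

\begin{prop}\label{counter}
Let $\Psi(\lambda)=\lambda^2$. There are immigration mechanisms with $\Phi_1(\lambda)\sim\Phi_2(\lambda)\sim\lambda\log(1/\lambda)$ as $\lambda\downarrow0$ for which the corresponding distances satisfy
\[
\liminf_{t\to\infty}D^{(2)}_t(x,y)/D^{(1)}_t(x,y)=0,\qquad x\ne y.
\]
\end{prop}

\begin{remark}\rm
The scope of the results and the sources of the method are as follows.

(a). If the immigration has infinite mean, there is no stationary law, and Theorem \ref{main3} does not apply, then we prove only the upper bound \eqref{upper}. The additive term in that bound cannot be dropped in general. Indeed, let $\sigma=0$, $m=0$ and let $\nu$ be finite. The process then stays above its jump-free trajectory and follows it up to time $t$ with positive probability. Hence $D_t(x,y)\not\to0$ as $x\downarrow y$.

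(b). Like \cite{LM15,CM26}, we start from \eqref{branching}. The idea of absorbing a displacement into a jump that has a density is taken from Wang \cite{W11} and Schilling and Wang \cite{SW11}; Chen and Ma apply it to the jumps governed by $\nu$. We apply it to the L\'evy measure of the infinitely divisible law $P_t(0,\cdot)$, which has an absolutely continuous part for large $t$ whatever $\nu$ and $m$ are. To find this part we use a finite-time version of the scale function formulas of Keller-Ressel and Mijatovi\'c \cite{KM12} for the stationary law and of Liu et al.\ \cite{LRY} for the potential of a CB process. The truncation in the proof of Theorem \ref{main3}(ii) follows an idea of Schilling et al.\ \cite{SSW12}.

(c). Weak limit theorems for critical CB and CBI processes under regular variation are known; see Ren et al.\ \cite{RYZ} and Foucart et al.\ \cite{FMY}. We rederive the few that we use. For local limit theorems for critical Galton--Watson processes with immigration, see Mellein \cite{M82} and Sharipov et al.\ \cite{STW}.
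\end{remark}

\section{A smooth component of the transition law}

Throughout the proofs, $C$ and $c$ are positive constants that may change from line to line. We call a function of the form \eqref{Phi} a {\it Bernstein function}, and $m$ its L\'evy measure. A nonzero Bernstein function $f$ is strictly increasing, and $f(\lambda)/\lambda$ is nonincreasing. The class is closed under composition \cite[Chapter 3]{SSV}. It contains $v_t$, $A_t$ and
\[
\psi(\lambda):=\frac{\Psi(\lambda)}\lambda=\frac12\sigma^2\lambda+\int_0^\infty(1-e^{-\lambda z})\,\nu((z,\infty))\,dz.
\]
Put $F(\lambda)=\int_1^\lambda du/\Psi(u)$ for $\lambda>0$. The equation for the cumulant gives $v_{t+s}=v_t\circ v_s$ and
\begin{gather}
F(v_t(\lambda))=F(\lambda)-t,\qquad A_t(\lambda)=\int_{v_t(\lambda)}^\lambda\frac{\Phi(u)}{\psi(u)}\,\frac{du}u,\label{flow}\\
v_t(\lambda)=\lambda\exp\Big\{-\int_0^t\psi(v_s(\lambda))\,ds\Big\}.\label{expo}
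\end{gather}

Write $\pi_t=P_t(0,\cdot)$. This law is infinitely divisible with Laplace exponent $A_t$. Let $\Pi_t$ be its L\'evy measure, and let $H_s$ be the L\'evy measure of $\Phi\circ v_s$, so that $H_0=m$. The following inequality underlies all three of our theorems.

\begin{prop}\label{key}
For $0\le s<t$ we have, as measures on $(0,\infty)$,
\[
\Pi_t(dz)\ge H_s\Big(\Big\{x:\ z<x\le\frac1{6v_{t-s}(1/z)}\Big\}\Big)\,\frac{dz}{8z\psi(1/z)}.
\]
\end{prop}

\proof Let $W(z)$ be the expected time spent in $[0,z]$ by a subordinator with Laplace exponent $\psi$, and set $W=0$ on $(-\infty,0)$. Then $W$ is nondecreasing, it is subadditive on $\R_+$ by the strong Markov property, and
\[
\int_0^\infty e^{-\lambda u}W(u)\,du=\frac1{\lambda\psi(\lambda)}=\frac1{\Psi(\lambda)};
\]
see Bertoin \cite[Section III.1]{B96}. For $z>0$, subadditivity gives $W(u)\le(1+u/z)W(z)$. Taking $\lambda=1/z$ we get $z/\psi(1/z)\le2zW(z)$. Hence
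\begin{equation}\label{W}
W(z/2)\ge\frac{W(z)}2\ge\frac1{4\psi(1/z)}.
\end{equation}

Put $\tau=t-s$. By \eqref{flow}, $\partial_\lambda v_r(\lambda)=\Psi(v_r(\lambda))/\Psi(\lambda)$. So for $x,\lambda>0$,
\[
\int_0^\tau dr\int_{\R_+}ze^{-\lambda z}Q_r(x,dz)=\int_0^\tau\frac{x\Psi(v_r(\lambda))}{\Psi(\lambda)}e^{-xv_r(\lambda)}\,dr=\frac{e^{-xv_\tau(\lambda)}-e^{-x\lambda}}{\Psi(\lambda)}.
\]
By uniqueness of Laplace transforms,
\begin{equation}\label{occupation}
z\int_0^\tau Q_r(x,dz)\,dr=\Big[\int_{\R_+}W(z-u)\,Q_\tau(x,du)-W(z-x)\Big]dz.
\end{equation}
Suppose that $0<z<x\le1/(6v_\tau(1/z))$. Then $W(z-x)=0$, and Markov's inequality gives
\[
Q_\tau(x,(z/2,\infty))\le\frac{1-e^{-xv_\tau(1/z)}}{1-e^{-1/2}}\le3xv_\tau(1/z)\le\frac12.
\]
By \eqref{W}, the bracket in \eqref{occupation} is then at least $1/(8\psi(1/z))$.

Finally, let $b_s\ge0$ be the drift coefficient of $\Phi\circ v_s$. Since $\Phi\circ v_{s+r}=(\Phi\circ v_s)\circ v_r$,
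\[
A_t(\lambda)=A_s(\lambda)+b_s\int_0^\tau v_r(\lambda)\,dr+\int_0^\infty H_s(dx)\int_0^\tau dr\int_{\R_+}(1-e^{-\lambda z})\,Q_r(x,dz).
\]
Each term is a Bernstein function, so $\Pi_t(dz)\ge\int H_s(dx)\int_0^\tau Q_r(x,dz)\,dr$ on $(0,\infty)$. Inserting the lower bound for \eqref{occupation} proves the claim.\qed

We measure the smoothness of $\pi_t$ by
\[
\omega_t(z):=\|\pi_t*\delta_z-\pi_t\|_{\Var},\qquad z\ge0.
\]
We shall often use that convolution with a probability measure does not increase $\|\cdot\|_{\Var}$.

\begin{lemma}\label{shift}
Let $0<r<R<\infty$, let $g$ be positive and nonincreasing on $[r,R]$, and put $I=\int_r^Rg(u)\,du$. If $\Pi_t(du)\ge g(u)\,du$ on $(r,R)$, then
\[
\omega_t(z)\le2e^{-I}+\frac{2zg(r)}I,\qquad z\ge0.
\]
\end{lemma}

\proof The compound Poisson law with L\'evy density $g\one_{(r,R)}$ is a convolution factor of $\pi_t$. It has the form $e^{-I}\delta_0+(1-e^{-I})f*\mu$, where $f=I^{-1}g\one_{(r,R)}$ and $\mu$ is a probability measure. The function $f$ has variation at most $2g(r)/I$ on $\R$, so $\|f(\cdot-z)-f\|_{L^1}\le2zg(r)/I$.\qed

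\begin{prop}\label{modulus}
There are $C,\eta>0$ such that
\[
\omega_t(z)\le C\exp\{-\eta\,(t\wedge F(1/z))\},\qquad t>0,\ 0<z\le1.
\]
\end{prop}

\proof By \eqref{expo}, $v_1(\lambda)/\lambda$ is strictly decreasing. Since $\Phi(u)/u$ is positive and nonincreasing, $\Phi(v_1(\lambda))/\lambda$ is strictly decreasing too. Hence $H_1\ne0$. Choose $x_0\in(0,1)$ with $\kappa:=H_1([x_0,1/x_0])/8>0$, and put $t_0=1-F(x_0/6)>1$. As $\omega_t\le2$, we may assume that $t>t_0$.

Let $\lambda\ge2/x_0$ satisfy $F(\lambda)\le t-t_0$. For $u\in(1/\lambda,x_0)$, \eqref{flow} gives $v_{t-1}(1/u)\le x_0/6$. Proposition \ref{key} with $s=1$ therefore yields
\[
\Pi_t(du)\ge g(u)\,du\quad\text{on }(1/\lambda,x_0),\qquad g(u):=\frac\kappa{u\psi(1/u)}.
\]
The function $g$ is nonincreasing, $g(1/\lambda)\le\kappa\lambda/\psi(1)$, and
\[
\int_{1/\lambda}^{x_0}g(u)\,du=\kappa\big(F(\lambda)-F(1/x_0)\big)\ge\kappa\big(F(2/x_0)-F(1/x_0)\big)>0.
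\]
By Lemma \ref{shift},
\begin{equation}\label{two terms}
\omega_t(z)\le C\big(e^{-\kappa F(\lambda)}+\lambda z\big).
\end{equation}
After enlarging $C$, this holds for every $\lambda\ge1$ with $F(\lambda)\le t-t_0$.

Given $z\in(0,1]$, choose $\lambda\in[1,1/z]$ with $2F(\lambda)=(t-t_0)\wedge F(1/z)$. Since $\Psi(u)\ge\psi(1)u$ for $u\ge1$,
\[
F(\lambda)\le F(1/z)-F(\lambda)\le\frac1{\psi(1)}\log\frac1{\lambda z}.
\]
Thus $\lambda z\le e^{-\psi(1)F(\lambda)}$, and \eqref{two terms} gives the claim with $\eta=(\kappa\wedge\psi(1))/2$.\qed

\section{Proof of main results}

\subsection{Tail estimates for CB processes}

We first note that for all fixed $c,\lambda>0$,
\begin{equation}\label{v facts}
v(t)\le\frac1{1+\Psi(1)t},\qquad\lim_{t\to\infty}\frac{e^{-ct}}{v(t)}=0,\qquad\lim_{t\to\infty}\frac{v_t(\lambda)}{v(t)}=1.
\end{equation}
The inequality holds because $\Psi(u)\ge\Psi(1)u^2$ for $u\le1$. The limits hold because $(\log v)'(t)=-\psi(v(t))\to0$ and $v_t(\lambda)=v(t-F(\lambda))$ for $t\ge F(\lambda)$.

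For a probability measure $\mu\ne\delta_0$ on $\R_+$, put $\phi_\mu(u)=\int(1-e^{-ux})\,\mu(dx)$. The next result shows that a CB process remains macroscopic with probability about $\phi_\mu(v(t))$, and that otherwise it is absorbed by $\pi_t$ at a negligible cost.

\begin{prop}\label{tail}
Let $Y_t$ have law $\mu Q_t$.
\begin{enumerate}
\item[(i)] For each $L>0$, $\PP(Y_t>L)/\phi_\mu(v(t))\to1$ as $t\to\infty$, uniformly in $\mu$.
\item[(ii)] There are $C,c,t_1>0$, not depending on $\mu$, such that for $t\ge t_1$,
\[
\E[\omega_t(Y_t);\,Y_t\le1]\le C\psi(v(t/2))\,\phi_\mu(v(t))+Ce^{-ct}.
\]
\end{enumerate}
\end{prop}

\proof (i) We have $\E[1-e^{-\lambda Y_t}]=\phi_\mu(v_t(\lambda))$. As $\phi_\mu$ is increasing and concave with $\phi_\mu(0)=0$,
\begin{equation}\label{concave}
\Big|\frac{\E[1-e^{-\lambda Y_t}]}{\phi_\mu(v(t))}-1\Big|\le\Big|\frac{v_t(\lambda)}{v(t)}-1\Big|.
\end{equation}
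The right side tends to zero by \eqref{v facts}. Moreover,
\[
(1-e^{-\lambda L})\one_{\{Y_t>L\}}\le1-e^{-\lambda Y_t}\le\one_{\{Y_t>L\}}+\frac{\lambda L}{1-e^{-L}}(1-e^{-Y_t}).
\]
Take expectations, divide by $\phi_\mu(v(t))$ and let $t\to\infty$. Then let $\lambda\to\infty$ in the first inequality and $\lambda\downarrow0$ in the second.

(ii) Put $d_t=\psi(v(t/2))$ and $c_1=(\log2)/\psi(1)$. Take $t$ so large that $t\ge4c_1$ and $d_t\le\eta/2$, with $\eta$ as in Proposition \ref{modulus}. Define $T=F(1/Y_t)$ on $\{0<Y_t\le1\}$ and $T=\infty$ elsewhere.

Let $0\le s\le t/4$, and let $z\in(0,1]$ satisfy $F(1/z)\le s$. Then $F(2/z)\le s+c_1\le t/2$, so
\[
v_t(2/z)\le v(t-s-c_1)\le v(t)\,e^{(s+c_1)d_t}.
\]
The variable $e^{-Y_t}-e^{-2Y_t/z}$ is nonnegative, and on $\{z\le Y_t\le1\}$ it is at least $e^{-1}-e^{-2}>1/5$. By \eqref{concave},
\[
\PP(z\le Y_t\le1)\le5\,\E\big[e^{-Y_t}-e^{-2Y_t/z}\big]\le5\phi_\mu(v(t))\big(e^{(s+c_1)d_t}-1\big).
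\]
The event $\{T\le s\}$ is the monotone union of these events over the admissible $z$, so its probability obeys the same bound. By Proposition \ref{modulus} and $\omega_t(0)=0$,
\begin{align*}
\E[\omega_t(Y_t);\,Y_t\le1]&\le Ce^{-\eta t/4}+C\int_0^{t/4}e^{-\eta s}\,\PP(T\le s)\,ds\\
&\le Ce^{-\eta t/4}+Cd_t\,\phi_\mu(v(t))\int_0^\infty(s+c_1)e^{-\eta s/2}\,ds.
\end{align*}
This proves (ii).\qed

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}

\noindent{\it Proof of Theorem \ref{main1}.} Let $Y_t$ have law $\mu Q_t$ with $\mu\ne\delta_0$. Since $\pi_t$ is a convolution factor of $P_t(y,\cdot)$, Proposition \ref{tail} gives
\begin{align}\label{general upper}
\|P_t(y,\cdot)*\mu Q_t-P_t(y,\cdot)\|_{\Var}&\le\E[\omega_t(Y_t)]\le2\PP(Y_t>1)+\E[\omega_t(Y_t);\,Y_t\le1]\notag\\
&\le(2+\varrho(t))\,\phi_\mu(v(t))+Ce^{-ct}
\end{align}
for large $t$, where $\varrho(t)\to0$, uniformly in $\mu$ and $y$. For the remaining $t$ we set $\varrho(t)=0$ and enlarge $C$. For $x>y$, the choice $\mu=\delta_{x-y}$ and \eqref{branching} give \eqref{upper}. Then \eqref{upper2} follows from \eqref{v facts}.\qed

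\noindent{\it Proof of Theorem \ref{main2}.} Fix $y$ and $\mu\ne\delta_0$. Comparing the masses that the two measures give to $[0,L]$, we obtain
\[
\|P_t(y,\cdot)*\mu Q_t-P_t(y,\cdot)\|_{\Var}\ge2P_t(y,[0,L])\,\PP(Y_t>L).
\]
By weak convergence, $\liminf_{t\to\infty}P_t(y,[0,L])\ge\pi([0,L))$, which tends to $1$ as $L\to\infty$. Also $\phi_\mu(v(t))\ge\phi_\mu(1)v(t)$, so the last term in \eqref{general upper} is negligible. Hence Proposition \ref{tail}(i) and \eqref{general upper} yield
\[
\|P_t(y,\cdot)*\mu Q_t-P_t(y,\cdot)\|_{\Var}\sim2\phi_\mu(v(t)).
\]
Taking $\mu=\delta_{x-y}$ with $x>y$ proves the first assertion.

Now take $y=0$ and $\mu=\pi$. Stationarity means that $\pi_t*\pi Q_t=\pi$. Moreover $\phi_\pi(v(t))=1-e^{-J(t)}$, where
\[
J(t)=\int_0^{v(t)}\frac{\Phi(u)}{\Psi(u)}\,du=\int_t^\infty\Phi(v(s))\,ds.
\]
Thus $\|\pi-\pi_t\|_{\Var}\sim2J(t)$. As $u\downarrow0$ we have $\Phi(u)/\Psi(u)\ge\Phi(1)/\psi(u)\to\infty$, so $v(t)=o(J(t))$. By \eqref{upper2}, $\|P_t(x,\cdot)-\pi_t\|_{\Var}=o(J(t))$, and the second assertion follows.\qed

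\subsection{Proof of Theorem \ref{main3}}

We use the standard theorems on regular variation in \cite[Chapter 1]{BGT}, together with two further facts.

\begin{enumerate}
\item[(F1)] If $f_n\to f$ in $L^1(\R)$ and probability measures $\mu_n$ converge weakly to $\mu$, then $f_n*\mu_n\to f*\mu$ in $L^1(\R)$. This follows from Skorokhod's representation and the continuity of translation in $L^1$.
\item[(F2)] The densities $p_\alpha$ and $p_{\alpha,r}$ are unimodal. Indeed, every self-decomposable law on $\R$ is unimodal (Yamazato \cite{Y78}), and stable and Gamma laws are self-decomposable. The latter property says that $u\mapsto((1+ku)/(1+u))^{r/\alpha}$ is completely monotone for $k\in(0,1)$. Substituting $u=\lambda^\alpha$ preserves complete monotonicity, so $p_{\alpha,r}$ is self-decomposable.
\end{enumerate}
Throughout this subsection $x>y$ are fixed, and $Y_t$ has law $Q_t(x-y,\cdot)$.

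\medskip
\noindent{\it Proof of Theorem \ref{main3}(i).} By Karamata's theorem, as $w\downarrow0$,
\begin{equation}\label{Karamata}
\int_0^w\frac{\Phi(u)}u\,du\sim\frac{\Phi(w)}\alpha,\qquad-F(w)\Phi(w)=\Phi(w)\int_w^1\frac{\Phi(u)}{\psi(u)}\,\frac{du}{u\Phi(u)}\to\frac a\alpha.
\end{equation}
Step 1 treats the case $a=0$, and Steps 2 and 3 treat $0<a<\infty$.

{\bf Step 1}. Let $a=0$. In view of Theorem \ref{main1}, only a lower bound is needed. Fix $\varepsilon>0$ and put $s=\varepsilon/\psi(v(t))$, which tends to infinity with $t$. By \eqref{expo}, $v(t+s)\ge e^{-\varepsilon}v(t)$, and hence $\psi(v(t+s))\ge\varepsilon e^{-\varepsilon}/s$. Since $s=-F(v(s))$, \eqref{flow} and \eqref{Karamata} give
\[
A_t(v(s))=\int_{v(t+s)}^{v(s)}\frac{\Phi(u)}{\psi(u)}\,\frac{du}u\le\frac{e^\varepsilon s}\varepsilon\int_0^{v(s)}\frac{\Phi(u)}u\,du\to0.
\]
Testing against $z\mapsto2e^{-v(s)z}-1$, we find
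\[
D_t(x,y)\ge2e^{-A_t(v(s))}\big(e^{-yv(t+s)}-e^{-xv(t+s)}\big)\ge(2-o(1))\,e^{-\varepsilon}(x-y)v(t).
\]
Letting $\varepsilon\downarrow0$ settles this case.

{\bf Step 2}. Let $0<a<\infty$, and let $\tilde\pi_t$ be the image of $\pi_t$ under $z\mapsto v(t)z$. We show that
\begin{equation}\label{local}
\|\tilde\pi_t-p_{\alpha,a}(z)\,dz\|_{\Var}\to0.
\end{equation}
By \eqref{Karamata}, $-F$ is regularly varying at $0$ with index $-\alpha$. Its inverse $v(\cdot)$ is therefore regularly varying at infinity with index $-1/\alpha$, and $-F(\lambda v(t))\sim\lambda^{-\alpha}t$. It follows from \eqref{flow} that
\begin{equation}\label{weak}
\frac{v_t(\lambda v(t))}{v(t)}\to h(\lambda):=\frac\lambda{(1+\lambda^\alpha)^{1/\alpha}},\qquad A_t(\lambda v(t))\to a\log\frac\lambda{h(\lambda)}.
\end{equation}
In particular, $\tilde\pi_t$ converges weakly to $p_{\alpha,a}(z)\,dz$.

The first limit in \eqref{weak} also gives, as $s\to\infty$,
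\[
\frac{\Phi(v_s(\lambda v(s)))}{\Phi(v(s))}\to h(\lambda)^\alpha=\int_0^\infty(1-e^{-\lambda z})\,p_{\alpha,\alpha}(z)\,dz.
\]
Pointwise convergence of Bernstein functions implies vague convergence of their L\'evy measures on $(0,\infty)$; see \cite[Chapter 3]{SSV}. Define $s_k$ by $v(s_k)=2^{-k}$. As $\int_1^2p_{\alpha,\alpha}(z)\,dz>0$, we get
\[
H_{s_k}((2^k,2^{k+1}))\ge c\,\Phi(2^{-k})\quad\text{for all large }k.
\]
Suppose that $2^{k-1}\le z<2^k$ and $z\le R_t:=1/(48v(t))$. Then $s_k<t$, and by concavity $v_{t-s_k}(1/z)\le v_{t-s_k}(2v(s_k))\le2v(t)$. Hence
\[
2^{k+1}\le4z\le\frac1{12v(t)}\le\frac1{6v_{t-s_k}(1/z)}.
\]
We apply Proposition \ref{key} with $s=s_k$ on each of these dyadic intervals. Since $\Phi(2^{-k})\ge\Phi(1/z)/2$ and $\Phi/\psi\to a>0$ at zero, there are $\kappa,z_0>0$, not depending on $t$, such that
\[
\Pi_t(dz)\ge\kappa z^{-1}dz\quad\text{on }(z_0,R_t).
\]
For $\varepsilon\in(0,1)$ and large $t$, Lemma \ref{shift} on the interval $(\varepsilon R_t,R_t)$ gives
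\[
\omega_t(z)\le2\varepsilon^\kappa+\frac{96\,zv(t)}{\varepsilon\log(1/\varepsilon)},\qquad z\ge0.
\]
Let $U_\rho$ be the uniform law on $[0,\rho]$. The last bound shows that
\[
\lim_{\rho\downarrow0}\limsup_{t\to\infty}\|\tilde\pi_t*U_\rho-\tilde\pi_t\|_{\Var}=0.
\]
For fixed $\rho$, the density $z\mapsto\rho^{-1}\tilde\pi_t([z-\rho,z])$ of $\tilde\pi_t*U_\rho$ converges pointwise to $p_{\alpha,a}*U_\rho$, and hence in $L^1$ by Scheff\'e's lemma. Finally $p_{\alpha,a}*U_\rho\to p_{\alpha,a}$ in $L^1$ as $\rho\downarrow0$. This proves \eqref{local}.

{\bf Step 3}. By Proposition \ref{tail}, $\PP(Y_t>1)\sim(x-y)v(t)$ and $\E[\omega_t(Y_t);Y_t\le1]=o(v(t))$. By Theorem \ref{main1}, $\|P_t(y,\cdot)-\pi_t\|_{\Var}\to0$. Let $\zeta_t$ be the conditional law of $v(t)Y_t$ given $Y_t>1$. Splitting \eqref{branching} according to whether $Y_t>1$, we obtain
\begin{equation}\label{split}
\frac{D_t(x,y)}{(x-y)v(t)}=\|\tilde\pi_t-\tilde\pi_t*\zeta_t\|_{\Var}+o(1).
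\end{equation}
By \eqref{weak}, $\E[1-e^{-\lambda v(t)Y_t}]\sim(x-y)v(t)h(\lambda)$, whereas
\[
\E[1-e^{-\lambda v(t)Y_t};\,Y_t\le1]\le2\lambda v(t)\,\E[1-e^{-Y_t}]=O(v(t)^2).
\]
As $h(0+)=0$, the laws $\zeta_t$ converge weakly to a probability measure $\zeta$ with Laplace transform $1-h$. By \eqref{local} and (F1), the right side of \eqref{split} tends to $\|f\|_{L^1}$, where $f=p_{\alpha,a}-p_{\alpha,a}*\zeta$. The Laplace transform of $f$ is
\[
(1+\lambda^\alpha)^{-a/\alpha}h(\lambda)=\lambda(1+\lambda^\alpha)^{-(a+1)/\alpha}.
\]
Hence $z\mapsto\int_0^zf(u)\,du$ is a version of $p_{\alpha,a+1}$. It vanishes at $0$ and at infinity, so (F2) gives $\|f\|_{L^1}=2\|p_{\alpha,a+1}\|_\infty$.\qed

\noindent{\it Proof of Theorem \ref{main3}(ii).} We take $t$ large throughout and put $\ell_t=\Phi^{-1}(1/t)$. This function is regularly varying with index $-1/\alpha$. Write $\hat\mu(\theta)=\int e^{-i\theta z}\mu(dz)$. Since $\alpha<1$, the Tauberian and monotone density theorems give $m((z,\infty))\sim\Phi(1/z)/\Gamma(1-\alpha)$ as $z\to\infty$. Therefore
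\begin{equation}\label{m}
m((z,2z])\ge c\,\Phi(1/z)\quad\text{for large }z.
\end{equation}

{\bf Step 1}. We show that for some $\theta_0\in(0,1]$,
\begin{equation}\label{low}
|\hat\pi_t(\theta)|\le C(\ell_t/|\theta|)^4,\qquad\ell_t\le|\theta|\le\theta_0.
\end{equation}
Every Bernstein function extends to a continuous map of $\{\re w\ge0\}$ into itself, holomorphic in the interior. Here $|v_s(w)|\le|w|$, because $v_s'(0+)=1$. By analytic continuation, \eqref{semigroup} and \eqref{expo} remain valid on this half-plane.

From $|1-e^{-w}|\le2\wedge|w|\le3(1-e^{-|w|})$ we get $|\psi(w)|\le3\psi(|w|)$. Also, $\re(1-e^{-w})$ is bounded away from zero on $\{\re w\ge0,\ 1\le|w|\le2\}$. By \eqref{m} and $a=\infty$, we can thus choose $\theta_0$ so that
\[
\re\Phi(w)\ge c\,\Phi(|w|)\ge8|\psi(w)|,\qquad\re w\ge0,\ |w|\le\theta_0.
\]
By Potter's bounds we may also assume that $\Phi(r)/\Phi(r')\ge\frac12(r/r')^{\alpha/2}$ for $0<r'\le r\le\theta_0$.

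Let $\ell_t\le|\theta|\le\theta_0$ and $r=|v_t(i\theta)|$. By \eqref{expo}, $|v_s(i\theta)|$ is nonincreasing in $s$, and $\log(|\theta|/r)=\int_0^t\re\psi(v_s(i\theta))\,ds$. Since $t=1/\Phi(\ell_t)$,
\[
-\log|\hat\pi_t(\theta)|=\int_0^t\re\Phi(v_s(i\theta))\,ds\ge\max\Big\{8\log\frac{|\theta|}r,\ c\,\frac{\Phi(r)}{\Phi(\ell_t)}\Big\}.
\]
If $r\le\sqrt{|\theta|\ell_t}$, the first term is at least $4\log(|\theta|/\ell_t)$. Otherwise the second is at least $\frac c2(|\theta|/\ell_t)^{\alpha/4}$. In both cases \eqref{low} follows.

{\bf Step 2}. We extract a factor of $\pi_t$ that is smooth up to a negligible error. Write $\pi_t=\pi_t^1*\pi_t^2$, where $\pi_t^1$ has Laplace exponent $\int_{(0,1/\ell_t]}(1-e^{-\lambda z})\,\Pi_t(dz)$. We have
\[
\int_0^\infty(1\wedge\ell_tz)\,\Pi_t(dz)\le2A_t(\ell_t)\le2t\Phi(\ell_t)=2.
\]
So $\pi_t^2$ is a translate of a compound Poisson law of total intensity at most $2$, and
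\begin{equation}\label{trunc}
|\hat\pi_t^1(\theta)|\le e^4|\hat\pi_t(\theta)|,\qquad\int(\ell_tz)^2\,\pi_t^1(dz)\le6.
\end{equation}

Fix $N>16/\alpha$ and put $f_t(z)=Nz^{-1}\one_{[t^{1/4},t^{1/2}]}(z)$. On the support of $f_t$ we have $z\le1/\ell_t$ and, by \eqref{v facts}, $2z\le1/(6v(t))\le1/(6v_t(1/z))$. Proposition \ref{key} with $s=0$, together with \eqref{m} and $a=\infty$, shows that $\Pi_t(dz)\ge f_t(z)\,dz$. Hence, with $n=\int f_t(z)\,dz=(N/4)\log t$ and some probability measure $\vartheta_t$ on $\R_+$,
\[
\pi_t^1=\vartheta_t*\sum_{k\ge0}\frac{e^{-n}}{k!}f_t^{*k}.
\]
Let $g_t$ be the density of the part of $\pi_t^1$ that comes from $k\ge4$. By the choice of $N$,
\begin{equation}\label{error}
\|\pi_t^1-g_t(z)\,dz\|_{\Var}\le(1+n)^3e^{-n}\le C\ell_t^4.
\end{equation}
The function $f_t$ has variation $2Nt^{-1/4}\le\theta_0$, so $|\hat f_t(\theta)|\le\theta_0/|\theta|$. For $|\theta|\ge\theta_0$ this gives
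\[
|\hat g_t(\theta)|\le e^{-n}(\theta_0/|\theta|)^4\le C(\ell_t/|\theta|)^4.
\]
The bound $|\hat g_t(\theta)|\le C(\ell_t/|\theta|)^4$ also holds for $\ell_t\le|\theta|\le\theta_0$, by \eqref{low}, \eqref{trunc} and \eqref{error}.

Consequently the Fourier transform of $\tilde g_t(z):=\ell_t^{-1}g_t(z/\ell_t)$ is bounded by $C(1+|\theta|)^{-4}$. So $\tilde g_t$ has a version in $C^2(\R)$ whose first two derivatives are bounded uniformly in $t$. Since $\tilde g_t\ge0$, Taylor's formula gives $|\tilde g_t'|^2\le2\|\tilde g_t''\|_\infty\,\tilde g_t$. By the Cauchy--Schwarz inequality and \eqref{trunc},
\[
\int_R^\infty|\tilde g_t'(z)|\,dz\le CR^{-1/2}\Big(\int z^2\tilde g_t(z)\,dz\Big)^{1/2}\le CR^{-1/2},\qquad R>0.
\]
As $\tilde g_t$ vanishes on $(-\infty,0]$, the Arzel\`a--Ascoli theorem shows that the family $\{\tilde g_t'\}$ is relatively compact in $L^1(\R)$.

{\bf Step 3}. Since $\E Y_t=x-y$, the measure $\chi_t(dz)=(x-y)^{-1}\PP(Y_t>z)\,dz$ on $\R_+$ has mass one. The identity $g_t(u)-g_t(u-Y_t)=\int_0^{Y_t}g_t'(u-z)\,dz$ gives
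\[
g_t-g_t*Q_t(x-y,\cdot)=(x-y)\,g_t'*\chi_t.
\]
Let $\mu_t$ be the image of $\pi_t^2*Q_t(y,\cdot)*\chi_t$ under $z\mapsto\ell_tz$. By \eqref{branching} and \eqref{error},
\begin{equation}\label{derivative}
D_t(x,y)=(x-y)\,\ell_t\,\|\tilde g_t'*\mu_t\|_{L^1}+O(\ell_t^4).
\end{equation}
Up to an error $O(\ell_t^4)$, the Laplace transform of $\tilde g_t*\mu_t$ at $\lambda>0$ is
\begin{equation}\label{LT}
e^{-A_t(\lambda\ell_t)}\,\frac{e^{-yv_t(\lambda\ell_t)}-e^{-xv_t(\lambda\ell_t)}}{(x-y)\lambda\ell_t}.
\end{equation}
Now $t\Phi(\lambda\ell_t)\to\lambda^\alpha$, so $t\psi(\lambda\ell_t)\to0$ because $a=\infty$. By \eqref{expo}, $v_s(\lambda\ell_t)\sim\lambda\ell_t$ uniformly in $s\le t$. Hence \eqref{LT} tends to $e^{-\lambda^\alpha}$, and $\tilde g_t*\mu_t$ converges weakly to $p_\alpha$. All these measures live on $\R_+$, so $(\mu_t)$ is tight along every sequence of times tending to infinity.

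By Step 2 and (F1), every such sequence has a subsequence along which $\tilde g_t'*\mu_t$ converges in $L^1$. The limit must be the distributional derivative $p_\alpha'$. Thus $\|\tilde g_t'*\mu_t\|_{L^1}\to\|p_\alpha'\|_{L^1}$, which equals $2\|p_\alpha\|_\infty$ by (F2). The result now follows from \eqref{derivative}.\qed

\subsection{Proof of Proposition \ref{counter}}

Here $v_t(w)=w/(1+tw)$ for $\re w\ge0$, and $\bar v_t=1/t$. Put $z_k=\exp(16^k)$ and define
\[
\Phi_1(\lambda)=\lambda\log\Big(1+\frac1\lambda\Big)=\int_0^1\frac\lambda{\lambda+u}\,du,\qquad\Phi_2(\lambda)=\Phi_1(\lambda)+\sum_{k\ge1}\frac{8^k\lambda}{1+z_k\lambda}.
\]
Both are immigration mechanisms. The $k$th term of the series describes jumps that arrive at rate $r_k=8^k/z_k$ and have the exponential law $E_k$ with mean $z_k$. For $1/z_{k+1}<\lambda\le1/z_k$ we have $\Phi_1(\lambda)\ge16^k\lambda$, while the series is at most
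\[
\lambda\sum_{j\le k+1}8^j+\lambda\sum_{j\ge k+2}8^j\frac{z_{k+1}}{z_j}\le C8^k\lambda.
\]
Hence $\Phi_2\sim\Phi_1$ at zero. Fix $x>y$.

For $\Phi_1$, let $t$ be large, and put $R=t\sqrt{\log t}$ and $w=i/R$. Then $v_s(w)=1/(s-iR)$, and for $s\le t$,
\[
\re\Phi_1(v_s(w))=\re\frac{\log(1+s-iR)}{s-iR}\le\frac{t\log(3R)+2R}{R^2}\le\frac Ct.
\]
Comparing Fourier transforms gives
\begin{equation}\label{D1}
D_t^{(1)}(x,y)\ge e^{-C}\big|e^{-yv_t(w)}-e^{-xv_t(w)}\big|\ge\frac{c\,(x-y)}{t\sqrt{\log t}}.
\end{equation}

For $\Phi_2$, let $(P_t^k)_{t\ge0}$ be the semigroup whose immigration mechanism is the $k$th term of the series alone. The remaining immigration only convolves with a law that does not depend on the starting point, so $D_t^{(2)}(x,y)\le\|P_t^k(x,\cdot)-P_t^k(y,\cdot)\|_{\Var}$. Conditioning on the first immigration time,
\[
P_t^k(x,\cdot)=e^{-r_kt}Q_t(x,\cdot)+\int_0^tr_ke^{-r_ks}\big(Q_s(x,\cdot)*E_k\big)P_{t-s}^k\,ds.
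\]
Apply Theorem \ref{LM} to the first term. For the second, use $\|E_k*\delta_z-E_k\|_{\Var}\le2z/z_k$ and the fact that $Q_s(x-y,\cdot)$ has mean $x-y$. At $t_k=2k/r_k$ this gives
\[
D_{t_k}^{(2)}(x,y)\le2(x-y)\Big(\frac{e^{-2k}}{t_k}+\frac1{z_k}\Big)=\frac{2(x-y)}{t_k}\big(e^{-2k}+2k\,8^{-k}\big)=o\Big(\frac{4^{-k}}{t_k}\Big).
\]
Since $t_k\to\infty$ and $\sqrt{\log t_k}\le4^k$, comparison with \eqref{D1} completes the proof.\qed

\end{document}
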